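\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathsf{E}}\newcommand{\A}{\mathsf{A}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}\newcommand{\Release}{\mathbin{\mathsf{R}}}
\newcommand{\EX}{\mathsf{EX}}\newcommand{\EF}{\mathsf{EF}}\newcommand{\EG}{\mathsf{EG}}
\newcommand{\EU}{\mathsf{EU}}\newcommand{\ER}{\mathsf{ER}}
\newcommand{\AX}{\mathsf{AX}}\newcommand{\AF}{\mathsf{AF}}\newcommand{\AG}{\mathsf{AG}}
\newcommand{\AU}{\mathsf{AU}}\newcommand{\AR}{\mathsf{AR}}
\newcommand{\CTL}{\mathrm{CTL}}
\newcommand{\CTLpos}{\CTL_{\mathrm{pos}}}
\newcommand{\CTLan}{\CTL_{\mathrm{an}}}
\newcommand{\CTLmon}{\CTL_{\mathrm{mon}}}
\newcommand{\MC}{\textup{-MC}}
\newcommand{\PT}{\mathrm{P}}\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
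\newcommand{\NC}{\mathrm{NC}}\newcommand{\AC}{\mathrm{AC}}
\newcommand{\leqcd}{\leq_{\mathrm{cd}}}

\title{One Kripke Structure Suffices to Classify\\ CTL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyersdorff, Meier, Mundhenk, Schneider, Thomas, and Vollmer (2011) classified model checking for the fragments of CTL given by a set of temporal operators and a restriction on negation: as soon as one temporal operator is present, the problem is complete for P or for LOGCFL. We give a short proof of the whole classification. The difficult case is the P-hardness of a single operator, such as $\EG$ or $\EU$, without negation. Earlier proofs rewire an alternating graph so that one path runs through both successors of a universal node. We leave the graph as it is and use the operator to delete false gates, testing their left and right arguments in turn. As a result, all lower bounds for P and LOGCFL follow from one Kripke structure and three one-line recursions.
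\end{abstract}

\section{Introduction}

Since the work of Pnueli \cite{Pnu77}, temporal logics have served as specification languages for concurrent systems. In the branching-time logic CTL \cite{EC82}, a specification is built with ten operators. Each of them joins a path quantifier, $\E$ or $\A$, to one of the modalities next ($\mathsf X$), eventually ($\mathsf F$), always ($\mathsf G$), until ($\mathsf U$), and release ($\mathsf R$).

Model checking asks whether a state of a finite structure satisfies a specification. For CTL it takes polynomial time \cite{CES86} and is P-hard \cite{Sch02}, so it has no efficient parallel algorithm unless $\PT=\NC$. Beyersdorff \emph{et al.}\ \cite{BMM11} determined which fragments inherit this hardness. With unrestricted negation, any one operator is enough. If temporal operators may not be negated, the nonempty subsets of $\{\EX,\EF\}$ and of $\{\AX,\AG\}$ give LOGCFL-complete problems, and all other nonempty sets remain P-complete. A similar contrast is known for Core XPath and its positive fragment \cite{GKPS05}.

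The main obstacle in proving this is to evaluate the AND gates of a deep circuit with existential operators only. A formula that inspects the two arguments separately mentions the formula for the previous level twice, and hence grows exponentially. The known remedy is to connect the two arguments in series, so that a single path visits both. For $\EG$, the proof in \cite{BMM11} achieves this with polynomially many copies of a configuration graph, edges between the copies, and a trap state. Krebs, Meier, and Mundhenk \cite{KMM15} start from a layered alternating graph, give every node a copy, and thread a path through the two successors of each universal node and their copies. They obtain P-hardness for $\EU$, even without Boolean connectives, and for $\ER$ with disjunction. For monotone $\EG$-formulae they refer to \cite{BMM11}.

We show that the classification needs no series connection. Instead of computing the true gates from the inputs upwards, we begin with a set of candidates that contains all true gates, and shrink it. If $\psi$ describes the current candidates, then
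\[
  g\land\EG(p_1\lor\psi)
\]
keeps every true gate and discards every candidate whose left argument is no longer supported by a candidate. Here $g$ marks gates and $p_1$ marks left arguments. The next round does the same on the right. A discarded gate never returns, so the two rounds together compute a conjunction, although each mentions $\psi$ only once.

This argument handles $\EG$, $\EU$, and $\ER$ together. It runs on the plain graph of a layered circuit, which is essentially the \emph{input} of the reductions in \cite{KMM15}. The same graph therefore serves for the other operators as well, and no case needs a construction of its own. For those other cases we adapt the formulae of \cite{Sch02,BMM11}, and the LOGCFL algorithm is that of \cite{BMM11}. Repeated deletion is itself a familiar device. It underlies arc consistency, whose P-completeness is due to Kasif \cite{Kas86}, and the fixpoint computation of fair states by Emerson and Lei \cite{EL86}. Our contribution is its use in place of the series connection.

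Section~\ref{sec:prelim} fixes notation and lists the standard results we rely on. Section~\ref{sec:main} states the classification and proves first its upper and then its lower bounds. Section~\ref{sec:concl} gives an overview of the reductions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Temporal Logic}

A \emph{Kripke structure} $K=(W,R,\eta)$ has a finite set $W$ of states, a transition relation $R$ under which every state has a successor, and a labelling $\eta$ of the states with subsets of a finite set $\Phi$ of propositions. \emph{Paths} are infinite sequences of states that follow $R$. Formulae are built from propositions, $\top$, and $\bot$ by $\neg,\land,\lor$ and the ten \emph{CTL-operators}. The five \emph{existential} operators hold at $w$ if there is a path $w=w_0,w_1,\dots$ with the following property.
\begin{center}
\begin{tabular}{ll}
$\EX\varphi$ & $w_1$ satisfies $\varphi$;\\
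$\EF\varphi$ & some $w_i$ satisfies $\varphi$;\\
$\EG\varphi$ & every $w_i$ satisfies $\varphi$;\\
$\E[\varphi\Until\psi]$ & some $w_i$ satisfies $\psi$, and all $w_h$ with $h<i$ satisfy $\varphi$;\\
$\E[\varphi\Release\psi]$ & every $w_i$ satisfies $\psi$, unless some $w_h$ with $h<i$ satisfies $\varphi$.
\end{tabular}
\end{center}
Their \emph{duals} are, in this order, the \emph{universal} operators $\AX,\AG,\AF,\AR,\AU$. The dual is defined by negating the arguments and the result, as in $\AG\varphi\equiv\neg\EF\neg\varphi$.

For a set $T$ of CTL-operators, $\CTL(T)$ consists of the formulae whose operators all belong to $T$. As in \cite{BMM11}, such a formula lies in
\begin{itemize}
\item[--] $\CTLpos(T)$ if all its negated subformulae are propositional,
\item[--] $\CTLan(T)$ if all its negated subformulae are propositions, and
\item[--] $\CTLmon(T)$ if it has no negated subformula.
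\end{itemize}
Thus $\CTLmon(T)\subseteq\CTLan(T)\subseteq\CTLpos(T)\subseteq\CTL(T)$.

\subsection{Model Checking}

Each $\mathcal L\in\{\CTL,\CTLpos,\CTLan,\CTLmon\}$ gives rise to a decision problem.
\begin{center}
\begin{tabular}{rl}
\emph{Problem:} & $\mathcal L\MC(T)$\\
\emph{Input:} & A triple $(K,w,\varphi)$, where $w$ is a state of $K$ and $\varphi\in\mathcal L(T)$.\\
\emph{Question:} & Is $\varphi$ true at $w$, in symbols $K,w\models\varphi$?
\end{tabular}
\end{center}
We write $R$ and $\eta$ as bit matrices and $\varphi$ as a fully parenthesized string whose symbols have codes of equal length. As usual, ill-formed inputs are disregarded.

Let $\varphi^\partial$ result from $\varphi$ by exchanging $\land$ with $\lor$, $\top$ with $\bot$, and every operator with its dual. Let $T^\partial$ be the set of duals of the operators in $T$, and let $K^\partial$ be $K$ with each label $\eta(w)$ replaced by $\Phi\setminus\eta(w)$.

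\begin{lem}\label{lem:dual}
We have $K^\partial,w\models\varphi^\partial$ iff $K,w\not\models\varphi$. Moreover, $\varphi\in\mathcal L(T)$ implies $\varphi^\partial\in\mathcal L(T^\partial)$.
\end{lem}

\begin{proof}
The equivalence holds for atomic formulae by definition. It is preserved by $\neg$, by $\land$ and $\lor$ (de Morgan's laws), and by the operators (definition of the dual). The second claim holds because no negation is added or moved.
\end{proof}

\subsection{Complexity Theory}

Hardness refers to the constant-depth reductions of \cite{BMM11}: $A\leqcd B$ means that $A$ is decided by logtime-uniform $\AC^0$-circuits with oracle gates for $B$. Such circuits can quantify over numbers of $O(\log n)$ bits, add and multiply them, and count their binary ones \cite{BIS90,Imm99}. By Lemma~\ref{lem:dual}, $\mathcal L\MC(T)$ and $\mathcal L\MC(T^\partial)$ reduce to each other: replace symbols, flip the labels, and negate the answer. We refer to this as \emph{duality}.

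A \emph{circuit} has literals and constants as input gates, AND gates of fan-in two, and OR gates of arbitrary positive fan-in. We use four standard facts.
\begin{itemize}
\item[(F1)] Model checking for full CTL is in P \cite{CES86}.
\item[(F2)] Evaluating a propositional formula under an assignment is in $\NC^1$, hence in logarithmic space. It is $\NC^1$-hard even for formulae without negation \cite{Bus87,Sch10}.
\item[(F3)] LOGCFL consists of the languages accepted in polynomial time by nondeterministic logspace machines with an additional stack \cite{Sud78}. It is closed under complement \cite{BCD89}.
\item[(F4)] Every language in P is decided by a logtime-uniform family of circuits of polynomial size. For languages in $\LOGCFL=\mathrm{SAC}^1$, the depth can be taken to be $O(\log n)$ \cite{Ven91,Vol99}.
\end{itemize}

\section{Model Checking CTL and Its Positive Fragments}\label{sec:main}

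We prove the two main theorems of \cite{BMM11}. The versions for atomic negation and for monotone formulae follow in Section~\ref{sec:neg}.

\begin{thm}\label{thm:full}
The problem $\CTL\MC(T)$ is complete for $\NC^1$ when $T$ is empty, and complete for $\PT$ for all other sets $T$ of CTL-operators.
\end{thm}

\begin{thm}\label{thm:pos}
Depending on the set $T$ of CTL-operators, $\CTLpos\MC(T)$ is complete for
\begin{itemize}
\item[--] $\NC^1$, when $T$ is empty,
\item[--] $\LOGCFL$, when $T$ is a nonempty subset of $\{\EX,\EF\}$ or of $\{\AX,\AG\}$, and
\item[--] $\PT$, in all remaining cases.
\end{itemize}
\end{thm}

For $T=\emptyset$, model checking is the evaluation of a propositional formula under the assignment $\eta(w)$. So (F2) settles this case for all four kinds of negation, and we assume $T\neq\emptyset$ from now on.

\subsection{Upper Bounds}

Membership in P is (F1). It remains to treat the weak fragments.

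\begin{prop}\label{prop:upper}
If $T\subseteq\{\EX,\EF\}$ or $T\subseteq\{\AX,\AG\}$, then $\CTLpos\MC(T)\in\LOGCFL$.
\end{prop}

\begin{proof}
By duality and closure under complement, assume $T\subseteq\{\EX,\EF\}$. On input $(K,w,\varphi)$, a machine as in (F3) keeps a stack of pairs $(\psi,z)$, where $\psi$ points to a subformula and $z$ is a state. It starts with $(\varphi,w)$ and accepts when the stack is empty. It processes a popped pair $(\psi,z)$ as follows.
\begin{itemize}
\item[--] If $\psi$ is propositional, evaluate it at $z$ by (F2), and reject if it is false.
\item[--] Otherwise, for $\psi=\alpha\land\beta$ push $(\alpha,z)$ and $(\beta,z)$. For $\psi=\alpha\lor\beta$ guess one of these pairs and push it.
\item[--] For $\psi=\EX\alpha$ or $\psi=\EF\alpha$, guess a walk from $z$, step by step, of length one or of length less than $|W|$, respectively. Push $(\alpha,z')$ for its last state $z'$.
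\end{itemize}
Negated subformulae are propositional, so the list is exhaustive. By induction on $\psi$, some run removes $(\psi,z)$ and all pairs arising from it without rejecting iff $K,z\models\psi$. Each occurrence of a subformula is pushed at most once, so the time is polynomial.
\end{proof}

\subsection{Lower Bounds}

All reductions use the same structure $K$. Fix a language in P or in LOGCFL and an input $x$ of length $n$. Let $C$ be the circuit given by (F4), evaluated on $x$, and let $d$ bound its depth. We take $d$ polynomial in $n$ for P, and $d=O(\log n)$ for LOGCFL.

Assign two nonempty sets $N_1(v),N_2(v)$ to each gate $v$. If $v=u_1\land u_2$, let $N_j(v)=\{u_j\}$. If $v$ is an OR gate, both sets consist of all its arguments. If $v$ is an input gate, both are $\{v\}$. In every case,
\begin{equation}\label{eq:gate}
  v\text{ is true}\iff\text{each of $N_1(v)$ and $N_2(v)$ contains a true gate.}
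\end{equation}

For every gate $v$, the structure $K$ has \emph{nodes} $(v,k)$ for $0\le k\le d$, and \emph{ports} $(v,k,j)$ for $1\le k\le d$ and $j\in\{1,2\}$. We call $k$ the \emph{level} of these states. The transitions are
\[
  (v,k)\longrightarrow(v,k,j)\longrightarrow(u,k-1)\quad\text{for }u\in N_j(v),
  \qquad\qquad (v,0)\longrightarrow(v,0).
\]
A node $(v,0)$ is \emph{good} if $v$ is a true input gate. A node of positive level is \emph{good} if each of its two ports has a good successor. By \eqref{eq:gate} and induction on $k$, a gate $v$ of depth at most $k$ is true iff $(v,k)$ is good. Hence $C$ accepts $x$ iff $w:=(v_{\mathrm{out}},d)$ is good, where $v_{\mathrm{out}}$ is the output gate.

The labelling is as follows.
\begin{center}
\begin{tabular}{ll}
$g$ & holds at the nodes of positive level and at the good nodes of level $0$;\\
$p_j$ & holds at all ports $(v,k,j)$;\\
$\ell_k$ & holds at the nodes of level $k$;\\
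$m_k$ & holds everywhere except at the ports of level $k$.
\end{tabular}
\end{center}
Each transition and each label is a first-order condition on indices, the wiring of $C$, and the bits of $x$. So $K$ is computable from $x$ in uniform $\AC^0$.

Call a formula \emph{correct on level $k$} if, among the nodes of level $k$, it holds exactly at the good ones. The formula $\varphi_0:=g$ is correct on level $0$. Each of the three propositions below defines $\varphi_k$ from $\varphi_{k-1}$ so that it is correct on level $k$. The reduction is then $x\mapsto(K,w,\varphi_d)$. When $\varphi_{k-1}$ occurs only once in $\varphi_k$, the string $\varphi_d$ has the form $P_d\cdots P_1\,g\,S_1\cdots S_d$, where $P_k$ and $S_k$ are fixed patterns with indices filled in. Such a string has polynomial length and is computable in uniform $\AC^0$.

\begin{prop}\label{prop:mixed}
If $T$ contains some $O\in\{\EX,\EF\}$ and some $O'\in\{\AX,\AG\}$, then $\CTLmon\MC(T)$ is $\PT$-hard.
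\end{prop}

\begin{proof}
Let
\[
  \varphi_k:=O'(m_k\lor\delta_k),\qquad\text{where}\quad\delta_k:=O(\ell_{k-1}\land\varphi_{k-1}).
\]
The nodes of level $k-1$ reachable from a port of level $k$ are exactly its successors. So for either choice of $O$, if $\varphi_{k-1}$ is correct on level $k-1$, then
\begin{equation}\label{eq:port}
  \text{a port of level $k$ satisfies $\delta_k$}\iff\text{it has a good successor.}
\end{equation}
From a node of level $k$, the only reachable states without the label $m_k$ are its two ports, and these are its successors. For either choice of $O'$, the node therefore satisfies $\varphi_k$ iff both its ports satisfy $\delta_k$, that is, iff it is good.
\end{proof}

We now come to the deletion argument.

\begin{prop}\label{prop:single}
If $T$ meets $\{\EG,\EU,\ER,\AF,\AR,\AU\}$, then $\CTLmon\MC(T)$ is $\PT$-hard.
\end{prop}

\begin{proof}
By duality, only $\EG$, $\EU$, and $\ER$ need to be considered. For $\EG$, let
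\[
  \varphi_k:=\Pi_2\bigl(\Pi_1(\varphi_{k-1})\bigr),\qquad\text{where}\quad\Pi_j(\psi):=g\land\EG(p_j\lor\psi).
\]
Call $\psi$ \emph{safe} if it holds at all good nodes, and only at states labelled $g$. For safe $\psi$ we have the following.
\begin{itemize}
\item[(a)] \emph{$\Pi_j(\psi)$ is safe.} From a good node, move through its $j$th port to a good node, repeat this down to level $0$, and loop there. This path satisfies $p_j\lor\psi$ throughout. The conjunct $g$ holds at good nodes and excludes all states without that label.
\item[(b)] \emph{If a node satisfies $\Pi_j(\psi)$, then it satisfies $\psi$. If its level is positive, then some successor of its $j$th port satisfies $\psi$ as well.} Indeed, nodes do not satisfy $p_j$, and ports do not satisfy $\psi$. On a path witnessing $\EG(p_j\lor\psi)$, all nodes thus satisfy $\psi$ and all ports are $j$th ports.
\end{itemize}
Since $\varphi_0=g$ is safe, (a) shows that all $\varphi_k$ and all $\Pi_1(\varphi_k)$ are safe. In particular, good nodes satisfy $\varphi_k$. Conversely, let a node $z$ of level $k\ge1$ satisfy $\varphi_k$. By (b), the formula $\Pi_1(\varphi_{k-1})$ holds at $z$ and at a successor $z_2$ of its second port. By (b) again, $\varphi_{k-1}$ holds at a successor $z_1$ of the first port of $z$, and at $z_2$. Both have level $k-1$, so they are good by induction. Hence $z$ is good, and $\varphi_k$ is correct on level $k$.

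For $\ER$, use $\EG\alpha\equiv\E[\bot\Release\alpha]$. For $\EU$, note that every path of $K$ ends by looping at a node of level $0$. At these nodes, $\alpha=p_j\lor\psi$ agrees with $g$ whenever $\psi$ is safe. So each $\EG\alpha$ above is equivalent in $K$ to $\E[\alpha\Until(g\land\ell_0)]$.
\end{proof}

\begin{cor}\label{cor:full}
If $T\neq\emptyset$, then $\CTL\MC(T)$ is $\PT$-hard.
\end{cor}

\begin{proof}
By duality, assume that $T$ contains an existential operator $O$. If $O\in\{\EX,\EF\}$, use the reduction of Proposition~\ref{prop:mixed} with $O'$ written as $\neg O\neg$. Otherwise Proposition~\ref{prop:single} applies.
\end{proof}

For circuits of logarithmic depth we can afford to mention $\varphi_{k-1}$ twice.

\begin{prop}\label{prop:logcfl}
If $T$ meets $\{\EX,\EF,\AX,\AG\}$, then $\CTLmon\MC(T)$ is $\LOGCFL$-hard.
\end{prop}

\begin{proof}
By duality, assume that $T$ contains some $O\in\{\EX,\EF\}$. Let
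\[
  \varphi_k:=O(p_1\land\delta_k)\land O(p_2\land\delta_k),\qquad\text{where again}\quad\delta_k:=O(\ell_{k-1}\land\varphi_{k-1}).
\]
Apart from its own two ports, a node of level $k$ reaches only ports of lower level. These reach no node of level $k-1$, so they falsify $\delta_k$. Thus $O(p_j\land\delta_k)$ holds at the node iff $\delta_k$ holds at its $j$th port. By \eqref{eq:port}, $\varphi_k$ is correct on level $k$.

The formula $\varphi_d$ has $O(2^d)=n^{O(1)}$ symbols. To see that it is computable in uniform $\AC^0$, write $\varphi_k=P_k\varphi_{k-1}Q_k\varphi_{k-1}S_k$, where $P_k,Q_k,S_k$ have constant lengths $a,b,c$. Number the $2^d$ occurrences of $g$ from $0$. Between occurrences $i-1$ and $i$ stands $S_1\cdots S_rQ_{r+1}P_r\cdots P_1$, where $2^r$ is the largest power of two dividing $i$. Summing up, occurrence $i$ is preceded by $da+i(b+1)+(i-s(i))(a+c)$ symbols, where $s(i)$ counts the binary ones of $i$. So each symbol can be located by arithmetic on numbers of $O(\log n)$ bits.
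\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:pos}]
Let $T\neq\emptyset$. Theorem~\ref{thm:full} follows from (F1) and Corollary~\ref{cor:full}. The LOGCFL case of Theorem~\ref{thm:pos} follows from Propositions~\ref{prop:upper} and~\ref{prop:logcfl}. Any other $T$ contains one of the six operators of Proposition~\ref{prop:single}, or else it meets both $\{\EX,\EF\}$ and $\{\AX,\AG\}$, and Proposition~\ref{prop:mixed} applies. With (F1), this gives P-completeness.
\end{proof}

\subsection{The Role of Negation}\label{sec:neg}

The lower bounds for Theorem~\ref{thm:pos} were proved for $\CTLmon(T)$, and the upper bounds for $\CTLpos(T)$. Since $\CTLan(T)$ lies between them, the three problems are complete for the same class, and so they reduce to one another. This recovers the remaining part of the classification in \cite{BMM11}.

\begin{thm}
Theorem~\ref{thm:pos} also holds with $\CTLan$ or $\CTLmon$ in place of $\CTLpos$. For each $T$, the three problems are $\leqcd$-equivalent.
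\end{thm}

\section{Conclusion}\label{sec:concl}

Up to duality, the hardness results for P and LOGCFL rest on the three recursions below. All start from $\varphi_0=g$ and are evaluated at the same state of the same structure. Here $O\in\{\EX,\EF\}$ and $O'\in\{\AX,\AG\}$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Operators & $\varphi_k$ & Hard for\\
\hline
$O$ and $O'$ & $O'\bigl(m_k\lor O(\ell_{k-1}\land\varphi_{k-1})\bigr)$ & P\\
$\EG$ (also $\EU$, $\ER$) & $g\land\EG\bigl(p_2\lor(g\land\EG(p_1\lor\varphi_{k-1}))\bigr)$ & P\\
$O$ & $\bigwedge_{j=1,2}O\bigl(p_j\land O(\ell_{k-1}\land\varphi_{k-1})\bigr)$ & LOGCFL\\
\hline
\end{tabular}
\end{center}
The second recursion does not refer to levels. Hence monotone $\EG$-formulae have a P-hard model checking problem already over three propositions, and already when they merely iterate one fixed pattern. For $\EU$, four propositions suffice.

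We have not revisited the results of \cite{BMM11} on the extensions ECTL, CTL$^+$, and ECTL$^+$, nor the finer restrictions on Boolean connectives in \cite{KMM15}. Our deletion step uses both $\land$ and $\lor$. For $\EG$ this cannot be avoided unless $\mathrm{NL}=\PT$, because with only one of the two connectives model checking is NL-complete \cite{KMM15}.

\begin{thebibliography}{BMM{$^+$}11}

\bibitem[BCD{$^+$}89]{BCD89}
A.~Borodin, S.~A. Cook, P.~W. Dymond, W.~L. Ruzzo, and M.~Tompa. Two applications of inductive counting for complementation problems. \emph{SIAM J. Comput.}, 18(3):559--578, 1989.

\bibitem[BIS90]{BIS90}
D.~A.~M. Barrington, N.~Immerman, and H.~Straubing. On uniformity within NC$^1$. \emph{J. Comput. Syst. Sci.}, 41(3):274--306, 1990.

\bibitem[BMM{$^+$}11]{BMM11}
O.~Beyersdorff, A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, and H.~Vollmer. Model checking CTL is almost always inherently sequential. \emph{Logical Methods in Computer Science}, 7(2:12):1--21, 2011. arXiv:1103.4990.

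\bibitem[Bus87]{Bus87}
S.~R. Buss. The Boolean formula value problem is in ALOGTIME. In \emph{Proc. 19th STOC}, pages 123--131, 1987.

\bibitem[CES86]{CES86}
E.~M. Clarke, E.~A. Emerson, and A.~P. Sistla. Automatic verification of finite-state concurrent systems using temporal logic specifications. \emph{ACM Trans. Program. Lang. Syst.}, 8(2):244--263, 1986.

\bibitem[EC82]{EC82}
E.~A. Emerson and E.~M. Clarke. Using branching time temporal logic to synthesize synchronization skeletons. \emph{Sci. Comput. Program.}, 2(3):241--266, 1982.

\bibitem[EL86]{EL86}
E.~A. Emerson and C.-L. Lei. Efficient model checking in fragments of the propositional mu-calculus. In \emph{Proc. 1st LICS}, pages 267--278, 1986.

\bibitem[GKPS05]{GKPS05}
G.~Gottlob, C.~Koch, R.~Pichler, and L.~Segoufin. The complexity of XPath query evaluation and XML typing. \emph{J. ACM}, 52(2):284--335, 2005.

\bibitem[Imm99]{Imm99}
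N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem[Kas86]{Kas86}
S.~Kasif. On the parallel complexity of some constraint satisfaction problems. In \emph{Proc. AAAI}, pages 349--353, 1986.

\bibitem[KMM15]{KMM15}
A.~Krebs, A.~Meier, and M.~Mundhenk. The model checking fingerprints of CTL operators. arXiv:1504.04708, 2015.

\bibitem[Pnu77]{Pnu77}
A.~Pnueli. The temporal logic of programs. In \emph{Proc. 18th FOCS}, pages 46--57, 1977.

\bibitem[Sch02]{Sch02}
Ph.~Schnoebelen. The complexity of temporal logic model checking. In \emph{Advances in Modal Logic}, volume~4, pages 393--436, 2002.

\bibitem[Sch10]{Sch10}
H.~Schnoor. The complexity of model checking for Boolean formulas. \emph{Int. J. Found. Comput. Sci.}, 21(3):289--309, 2010.

\bibitem[Sud78]{Sud78}
I.~H. Sudborough. On the tape complexity of deterministic context-free languages. \emph{J. ACM}, 25(3):405--414, 1978.

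\bibitem[Ven91]{Ven91}
H.~Venkateswaran. Properties that characterize LOGCFL. \emph{J. Comput. Syst. Sci.}, 43(2):380--404, 1991.

\bibitem[Vol99]{Vol99}
H.~Vollmer. \emph{Introduction to Circuit Complexity: A Uniform Approach}. Springer, 1999.

\end{thebibliography}

\end{document}
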